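\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}
\newtheorem{remarks}[defn]{Remarks}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the limit theorem for opinion dynamics on directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fraiman, Lin and Olvera-Cravioto showed that, in their model of opinion formation, a typical individual in a large directed random graph behaves like the root of the local limit, both over finite times and in stationarity. We give a short, self-contained proof. Testing against polynomials reduces the theorem to one second moment computation, with no coupling of the external signals and no recursion for the resulting errors. The signal distribution only needs to be continuous in the vertex marks, rather than Lipschitz. We also make explicit three conditions that the original proof uses tacitly, and show by examples that none of them can be dropped.
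\end{abstract}

\section{Introduction}\label{sec:intro}

People form opinions by listening to one another and to the media, and the networks through which they do so are far too large to examine one individual at a time. Fraiman, Lin and Olvera-Cravioto \cite{FLO} proposed a linear model for this process, and showed that on a large sparse random graph it suffices to study a single vertex, the root of the local limit. This is their main result \cite[Theorem~2]{FLO}, and their conclusions about consensus and polarization rest on it.

The proof in \cite{FLO} compares the two systems path by path. It couples the signals around two random vertices with those on two copies of the limit, and then follows the errors in the weights and signals through the generations of each neighborhood. The comparison is needed once for the opinion process and again for its time reversal.

Here we show that no such comparison is needed. An opinion at time $k$ is a polynomial in the nearby weights, signals and initial opinions. Its moments given the graph are therefore polynomials in the nearby weights and in the moments of those inputs, and so they are continuous functions of the neighborhood. Convergence in distribution of two random neighborhoods then gives the law of large numbers, and contraction carries it over to stationarity. The couplings asserted by the theorem come last, from a general fact about weak convergence that involves neither graphs nor dynamics.

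Sections~\ref{sec:model} and~\ref{sec:stationary} recall the model and its stationary distribution. Section~\ref{sec:typical} states the main theorem and compares it with the version printed in \cite{FLO}, which is false if read literally; the counterexamples are in Section~\ref{sec:examples}. Earlier work is discussed in Section~\ref{sec:literature}, and the proofs are in Section~\ref{sec:proofs}. All references to \cite{FLO} are to its arXiv version.

\section{Model Description}\label{sec:model}

Fix $c\geq 0$ and $d>0$ with $c+d\leq 1$. By a \emph{marked graph} we mean a directed multigraph on a finite or countable vertex set $V$, with finite in-degrees $d_i^-$, that carries weights and marks as follows. The $r$th edge into vertex $i$ comes from vertex $\ell(i,r)$ and has weight $c(i,r)\geq 0$, and these weights add up to $c$ when $d_i^->0$. Vertex $i$ has a mark $\mathbf{x}_i$ in a separable metric space $(\mathcal{S},\rho)$. In \cite{FLO} the mark lists the attributes of $i$ (among them an internal opinion $q_i$), its in-degree and its weights, and $\rho$ is the sum of the coordinate distances. We will not need this particular form.

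The opinions $\mathbf{R}^{(k)}=\{R_i^{(k)}:i\in V\}$ evolve according to
\begin{equation}\label{eq:rec}
R_i^{(k+1)}=\sum_{r=1}^{d_i^-}c(i,r)R_{\ell(i,r)}^{(k)}+W_i^{(k)}+(1-c-d)R_i^{(k)},\qquad k\geq 0.
\end{equation}
The external signals $W_i^{(k)}$ are independent of each other and of $\mathbf{R}^{(0)}\in[-1,1]^V$. The law of $W_i^{(k)}$ is $\nu(\mathbf{x}_i)$, and
$$
|W_i^{(k)}|\leq d+c-\sum_{r=1}^{d_i^-}c(i,r),
$$
which keeps all opinions in $[-1,1]$. In matrix form, \eqref{eq:rec} reads $\mathbf{R}^{(k+1)}=\Delta\mathbf{R}^{(k)}+\mathbf{W}^{(k)}$, where $\Delta$ is nonnegative and has row sums at most $1-d$. On a random graph, all of this is understood conditionally on the graph.

\section{Stationary Behavior}\label{sec:stationary}

Because $d>0$, the chain forgets its initial state at a rate that does not depend on the graph. We will use, and reprove, the following form of \cite[Theorem~1]{FLO}.

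\begin{theorem}\label{thm:stationary}
On any marked graph, the chain \eqref{eq:rec} has a unique stationary distribution. For any initial vector and any $k\geq 0$, the vector $\mathbf{R}^{(k)}$ can be coupled with a stationary vector $\mathbf{R}$ so that
$$
\|\mathbf{R}^{(k)}-\mathbf{R}\|_\infty\leq 2(1-d)^k.
$$
\end{theorem}

\begin{remark}\label{rem:series}
The vector constructed in the proof is $\mathbf{R}=\sum_{s\geq 0}\Delta^s\mathbf{W}^{(s)}$. Both it and the coupling are explicit functions of the graph, the signals and the initial vector, so the theorem can be applied conditionally on a random graph.
\end{remark}

\section{Typical Behavior}\label{sec:typical}

Now let $G_n$ be a random marked graph on $\{1,\dots,n\}$, with marks $\mathbf{X}_i$, and let $\mathscr{G}_n$ be the $\sigma$-algebra that it generates. The collection $\mathscr{A}_n$ of vertex attributes is part of the marks, and hence is $\mathscr{G}_n$-measurable. Let $I_n$ and $J_n$ be uniformly chosen vertices, independent of each other, of the graph and of the opinions.

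\begin{defn}\label{def:component}
The \emph{in-component} $G_i^{(k)}$ is the union of all directed walks of length at most $k$ that end at $i$. It is rooted at $i$ and keeps its marks and weights. For two in-components $H$ and $H'$, let $\dist(H,H')$ be the least $\epsilon\leq 1$ such that some root-preserving isomorphism changes each vertex mark and each edge weight by at most $\epsilon$. If there is no such $\epsilon$, the distance is $1$.
\end{defn}

Up to isomorphism, the in-components of depth $k$ form a separable metric space. For a random rooted marked graph $\mathcal{G}$, we write $\mathcal{G}^{(k)}$ for the in-component of its root.

\begin{defn}\label{def:strong}
The sequence $\{G_n\}$ admits a \emph{strong coupling} with $\mathcal{G}$ if, for every $k$ and every $\epsilon\in(0,1)$, one can construct $(G_n,I_n,J_n)$ together with two independent copies $\mathcal{G},\hat{\mathcal{G}}$ of the limit so that
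$$
P\left(\dist(G_{I_n}^{(k)},\mathcal{G}^{(k)})\leq\epsilon,\ \dist(G_{J_n}^{(k)},\hat{\mathcal{G}}^{(k)})\leq\epsilon\,\middle|\,\mathscr{A}_n\right)\xrightarrow{P}1,\qquad n\to\infty.
$$
\end{defn}

Two more conditions appear in parts of the theorem. Continuity of a family of laws always refers to the topology of weak convergence.

\begin{itemize}
\item[(I)] Given the graph, the initial opinions are independent and $R_i^{(0)}$ has law $\nu_0(\mathbf{X}_i)$, where $\nu_0(\cdot)$ is continuous. The process on $\mathcal{G}$ is started in the same way.
\item[(D)] For every $k$, the probability $\gamma_n^{(k)}$ that $G_{I_n}^{(k)}$ and $G_{J_n}^{(k)}$ share a vertex tends to zero as $n\to\infty$.
\end{itemize}

Below, $d_1$ denotes the Wasserstein distance of order one. As in \cite{FLO}, the limit variables are coupled with $G_n$ separately for each $n$, while their laws do not depend on $n$.

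\begin{theorem}\label{thm:main}
Suppose that $\{G_n\}$ admits a strong coupling with $\mathcal{G}$ and that $\nu(\cdot)$ is continuous. Let $f:[-1,1]\to\mathbb{R}$ be continuous.
\begin{enumerate}[leftmargin=*]
\item Assume \textup{(I)} and fix $k\geq 0$. There is a copy $(\mathcal{R}^{(0)},\dots,\mathcal{R}^{(k)})$ of the trajectory of the root of $\mathcal{G}$, independent of $\mathscr{G}_n$, such that
$$
E\left[\max_{0\leq r\leq k}\big|R_{I_n}^{(r)}-\mathcal{R}^{(r)}\big|\,\middle|\,\mathscr{A}_n\right]\xrightarrow{P}0,\qquad n\to\infty.
$$
Under \textup{(D)}, we also have $\frac1n\sum_{i=1}^n f(R_i^{(k)})\xrightarrow{P}E[f(\mathcal{R}^{(k)})]$.

\item Let $\mathbf{R}$ be a stationary vector on $G_n$. There is a copy $\mathcal{R}^*$ of the stationary opinion of the root of $\mathcal{G}$, independent of $\mathscr{G}_n$, such that
$$
E\left[\big|R_{I_n}-\mathcal{R}^*\big|\,\middle|\,\mathscr{A}_n\right]\xrightarrow{P}0,\qquad n\to\infty.
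$$
Under \textup{(D)}, we also have $\frac1n\sum_{i=1}^n f(R_i)\xrightarrow{P}E[f(\mathcal{R}^*)]$.
\end{enumerate}
Finally, $d_1\big(\mathrm{law}(\mathcal{R}^{(k)}),\mathrm{law}(\mathcal{R}^*)\big)\leq 2(1-d)^k$ for every $k\geq 0$.
\end{theorem}

\begin{remarks}\label{rem:compare}\
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:main} gives every conclusion of \cite[Theorem~2]{FLO}. That theorem assumes $d_1(\nu(\mathbf{x}),\nu(\tilde{\mathbf{x}}))\leq K\rho(\mathbf{x},\tilde{\mathbf{x}})$, which implies continuity of $\nu$. It asks that the law of the limit variables not depend on $\mathscr{A}_n$, and ours are independent of the whole graph.

\item Condition (D), a condition on the initial opinions, and the matching of edge weights in Definition~\ref{def:component} are absent from the printed statement, but its proof uses all three (see the proof of \cite[Theorem~7]{FLO}). That proof generates the signals in the two in-components independently, which requires them to be disjoint. It copies the initial opinions onto the two limit graphs and treats the results as i.i.d.\ with a fixed law. It also matches the $r$th inbound neighbor of a vertex with the $r$th inbound neighbor of its image, so that matched edges have nearby weights. With this last convention, \cite[Definition~4]{FLO} implies Definition~\ref{def:strong}.

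\item Condition (I) covers i.i.d.\ initial opinions. It also covers dependent ones whenever the strong coupling remains valid after $R_i^{(0)}$ is appended to the mark of $i$, since $\nu_0$ can then be a point mass. This includes the situation just described. Part~2 of the theorem needs no condition on the initial opinions.
\end{enumerate}
\end{remarks}

\section{Explicit Examples}\label{sec:examples}

Each of the three examples in this section satisfies the printed hypotheses of \cite[Theorem~2]{FLO} and violates one of its conclusions. In all of them $c=d=1/2$. The proof of Theorem~\ref{thm:main} does not depend on this section.

\subsection{Common sources}

Let $G_n$ have the edges $(1,i)$ for $2\leq i\leq n$, give all vertices the same attributes, and let the signals be uniform on $\{-1/2,1/2\}$. For each $i\geq 2$, the in-component of any positive depth is a single edge, always with the same marks. Hence there is a strong coupling with a deterministic limit. However,
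$$
R_i^{(k+2)}=\tfrac12 W_1^{(k)}+W_i^{(k+1)},\qquad i\geq 2,
$$
so the average stationary opinion converges in distribution to the uniform law on $\{-1/4,1/4\}$, and not to a constant. The marks in \cite{FLO} need not record out-degrees, and so an in-component does not reveal that everyone listens to the same individual.

The next result shows that (D) is automatic in the usual settings, and that it cannot be weakened when the limiting weights are positive.

\begin{prop}\label{prop:D}
Suppose that $\{G_n\}$ admits a strong coupling with $\mathcal{G}$. Then \textup{(D)} holds in each of the following cases.
\begin{enumerate}[leftmargin=*]
\item For every $k$, the largest out-degree in $G_n$ among the vertices of $G_{I_n}^{(k)}$ is tight in $n$. This is so if the out-degree is a coordinate of the mark, as in \cite{FLOrec,Olvera}.
\item The weights of $\mathcal{G}$ are almost surely positive, and $\frac1n\sum_{i=1}^n R_i\xrightarrow{P}E[\mathcal{R}^*]=0$ when the signals are uniform on $\{-d,d\}$.
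\end{enumerate}
\end{prop}

\subsection{Initial opinions and weights}

On any strongly coupled sequence, take $R_i^{(0)}=(-1)^n$ for all $i$. Then both claims in part~1 fail already for $k=0$.

For the weights, let $G_n$ consist of $\lfloor n/3\rfloor$ disjoint triples, with any remaining vertices isolated. In each triple, a vertex with $q=0$ listens to two sources with $q=1$ and $q=-1$, using the weight vector $(1/2,0)$. Let $W_i^{(k)}=q_i/2$, and list the source with $q=1$ first exactly when $n$ is even. An isomorphism that compares only vertex marks cannot detect the parity of $n$. Yet each listener has stationary opinion $(-1)^n/4$, so $R_{I_n}$ has no limit in distribution.

\section{Related Literature}\label{sec:literature}

The model \eqref{eq:rec} descends from those of DeGroot \cite{DeGroot} and Friedkin and Johnsen \cite{FJ}. Strong couplings were constructed in \cite{Olvera} and applied to Lipschitz recursions on graphs with Galton-Watson limits in \cite{FLOrec}. A version of the model with growing degrees is studied in \cite{AO}.

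Approximating a global quantity by a continuous function of a bounded neighborhood is the basic idea of the objective method \cite{AS}. On directed graphs it was used for PageRank in \cite{GHL}, and recently for equilibria of economic networks by Amini and Wu \cite{AW}. In both works the quantity of interest is determined by the marked graph. To place \eqref{eq:rec} in that setting, one would first have to prove local convergence in probability with the signals included in the marks. This is the step that fails in our first example.

The closest general result is that of Lacker, Ramanan and Wu \cite{LRW}. They show that local convergence, in law or in probability, passes from undirected graphs and their initial states to interacting Markov chains driven by i.i.d.\ noise. They allow nonlinear updates and work in a space of graphs marked by trajectories. For \eqref{eq:rec}, where the law of the noise varies with the mark, Lemma~\ref{lem:moments} below replaces such a continuity theorem by the expansion of a polynomial.

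Our tools are all standard. The backward iteration in Theorem~\ref{thm:stationary} is Letac's principle \cite{Letac,DF}, also used in \cite{FLO}. The second moment argument with two random vertices is familiar from propagation of chaos \cite{Sznitman}, and it appears in \cite{FLO} and, together with decay of correlations, in \cite{LRW}. Lemma~\ref{lem:coupling} is a conditional version of the usual construction behind Skorokhod's representation theorem \cite{Billingsley}. That influential individuals obstruct a law of large numbers is known from \cite{GJ,ACOT}, and the variance identity in our proof of Proposition~\ref{prop:D} is of the kind used there. What we add is the route to Theorem~\ref{thm:main}, which starts from moments and obtains the couplings at the end, and the identification of its tacit hypotheses.

\section{Proofs of the main results}\label{sec:proofs}

The proofs follow the order of the statements. Beyond elementary probability we use two facts. Polynomials are uniformly dense in the continuous functions on a cube (Weierstrass). On a metric space, convergence of expectations for all bounded Lipschitz functions implies weak convergence, denoted $\Rightarrow$ (the portmanteau theorem; see \cite[Theorem~2.1]{Billingsley} and its proof).

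\subsection{Stationary Behavior}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
The i.i.d.\ maps $\Psi_t(\mathbf{r})=\Delta\mathbf{r}+\mathbf{W}^{(t)}$ send $[-1,1]^V$ into itself and are $(1-d)$-Lipschitz in the supremum norm. The images of $\Psi_0\circ\dots\circ\Psi_{k-1}$ are therefore nested and have diameter at most $2(1-d)^k$, so their closures shrink to a point $\mathbf{R}$. The $k$th image contains $\Psi_0\circ\dots\circ\Psi_{k-1}(\mathbf{R}^{(0)})$, which has the law of $\mathbf{R}^{(k)}$. This gives the coupling. Moreover, $\mathbf{R}=\Psi_0(\mathbf{R}')$, where $\mathbf{R}'$ is built in the same way from $\Psi_1,\Psi_2,\dots$, so the law of $\mathbf{R}$ is stationary. Uniqueness follows by taking $\mathbf{R}^{(0)}$ stationary and letting $k\to\infty$.
\end{proof}

\subsection{Typical Behavior}

By bounded convergence, the event in Definition~\ref{def:strong} has unconditional probability tending to one. Since $\epsilon$ is arbitrary, testing against bounded Lipschitz functions gives
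\begin{equation}\label{eq:pair}
\big(G_{I_n}^{(k)},G_{J_n}^{(k)}\big)\Rightarrow\big(\mathcal{G}^{(k)},\hat{\mathcal{G}}^{(k)}\big),\qquad n\to\infty.
\end{equation}
This is all that we use from the strong coupling.

\begin{lemma}\label{lem:moments}
Assume \textup{(I)} and that $\nu(\cdot)$ is continuous. Let $T_i=(R_i^{(0)},\dots,R_i^{(k)})$, and let $f$ be a polynomial on $[-1,1]^{k+1}$. There is a bounded continuous function $\Phi$ such that, on every fixed marked graph,
$$
E[f(T_i)]=\Phi(G_i^{(k)}).
$$
On such a graph, $T_i$ and $T_j$ are independent whenever $G_i^{(k)}$ and $G_j^{(k)}$ are disjoint.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:rec} writes each coordinate of $T_i$, and hence $f(T_i)$, as a polynomial in the weights, initial opinions and signals of $G_i^{(k)}$. The polynomial depends only on the underlying rooted graph of $G_i^{(k)}$. The initial opinions and signals are independent, which proves the last claim. For the same reason, $E[f(T_i)]$ is a polynomial in the weights and in the moments of $\nu_0(\mathbf{x}_j)$ and $\nu(\mathbf{x}_j)$ for $j\in G_i^{(k)}$. These laws are supported on $[-1,1]$, so their moments are continuous in $\mathbf{x}_j$. Finally, $|\Phi|\leq\|f\|_\infty$.
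\end{proof}

The second lemma is the conditional form of the fact that weak convergence on a cube can be realized by an $L^1$ coupling. We include the standard construction for completeness.

\begin{lemma}\label{lem:coupling}
Let $Y_n$ and $Y$ take values in $[-1,1]^m$, and suppose that $E[f(Y_n)\mid\mathscr{G}_n]\to E[f(Y)]$ in $L^1$ for every continuous $f$. Then, on an enlarged probability space, there are copies $Y_n'$ of $Y$, independent of $\mathscr{G}_n$, with $E\|Y_n-Y_n'\|_\infty\to0$.
\end{lemma}

\begin{proof}
Take a finite continuous partition of unity $\{g_a\}$ whose supports have diameter at most $\delta$, and put $u_a=E[g_a(Y_n)\mid\mathscr{G}_n]$ and $v_a=E[g_a(Y)]$. Draw a label, equal to $a$ with probability $g_a(Y_n)$. Keep it with probability $1\wedge(v_a/u_a)$, and otherwise replace it by $b$ with probability proportional to $(v_b-u_b)^+$. Given $\mathscr{G}_n$, the final label has law $v$, and it differs from the first with probability $\frac12\sum_a|u_a-v_a|$. If the final label is $b$, draw $Y_n'$ from $g_b(y)P(Y\in dy)/v_b$. Then $Y_n'$ has the law of $Y$ given $\mathscr{G}_n$, and
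$$
E\|Y_n-Y_n'\|_\infty\leq\delta+\sum_a E|u_a-v_a|\longrightarrow\delta.
$$
Now let $\delta$ decrease to zero slowly enough with $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_i=(R_i^{(0)},\dots,R_i^{(k)})$ in part~1 and $T_i=R_i$ in part~2, and let $\mathcal{T}$ be the same quantity at the root of $\mathcal{G}$. For a continuous $f$ on the corresponding cube, put
$$
M_n=\frac1n\sum_{i=1}^n f(T_i)-E[f(\mathcal{T})].
$$
We claim that, in $L^1$,
\begin{equation}\label{eq:claim}
E[M_n\mid\mathscr{G}_n]\to0,\qquad\text{and under (D),}\quad M_n\to0.
\end{equation}
The second limit gives the statements about empirical averages. The first is the hypothesis of Lemma~\ref{lem:coupling} for $Y_n=T_{I_n}$ and $Y=\mathcal{T}$. That lemma provides the limit variables, and the conditional expectations in the theorem tend to zero in probability because their means do. The geometric rate is Theorem~\ref{thm:stationary} applied on $\mathcal{G}$. It remains to prove \eqref{eq:claim}. By Weierstrass' theorem we may take $f$ to be a polynomial, and we may subtract a constant so that $E[f(\mathcal{T})]=0$.

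\smallskip
\emph{Finite times.} Lemma~\ref{lem:moments} gives $E[M_n\mid\mathscr{G}_n]=\frac1n\sum_i\Phi(G_i^{(k)})$ and $E[\Phi(\mathcal{G}^{(k)})]=0$. Hence, by \eqref{eq:pair},
$$
E\Big[E[M_n\mid\mathscr{G}_n]^2\Big]=E\Big[\Phi(G_{I_n}^{(k)})\,\Phi(G_{J_n}^{(k)})\Big]\longrightarrow\Big(E[\Phi(\mathcal{G}^{(k)})]\Big)^2=0.
$$
By the same lemma, only pairs of vertices whose in-components meet contribute to the conditional variance of $M_n$, so
$$
E[\var(M_n\mid\mathscr{G}_n)]\leq\|f\|_\infty^2\,\gamma_n^{(k)}.
$$
The two left-hand sides add up to $E[M_n^2]$, and \eqref{eq:claim} follows.

\smallskip
\emph{Stationarity.} Start the chains on $G_n$ and $\mathcal{G}$ from the zero vector, which satisfies (I). We have just proved \eqref{eq:claim} for $M_n^{(k)}=\frac1n\sum_i f(R_i^{(k)})-E[f(\mathcal{R}^{(k)})]$. Theorem~\ref{thm:stationary}, applied on $G_n$ and on $\mathcal{G}$, gives a coupling in which
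$$
|M_n-M_n^{(k)}|\leq 4\|f'\|_\infty(1-d)^k.
$$
The same bound holds for the conditional expectations given $\mathscr{G}_n$. Letting $n\to\infty$ and then $k\to\infty$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Explicit Examples}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Fix $k$. In the first case, call $i$ \emph{good} if $G_i^{(k)}$ has at most $m$ vertices, each with out-degree at most $m$ in $G_n$. Suppose that $i$ and $j$ are good and that their in-components meet. Then $j$ is reached from a vertex of $G_i^{(k)}$ by a walk of length at most $k$ through vertices of out-degree at most $m$. For a given $i$ there are at most $(k+1)m^{k+1}$ such $j$, and so
$$
\gamma_n^{(k)}\leq 2P(I_n\text{ is not good})+(k+1)m^{k+1}/n.
$$
The size of $G_{I_n}^{(k)}$ is tight by \eqref{eq:pair}, and its out-degrees are tight by assumption (or by \eqref{eq:pair}, if they are part of the marks). Letting $n\to\infty$ and then $m\to\infty$ gives (D).

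In the second case, let $\pi_s$ be the average of the rows of $\Delta^s$ on $G_n$. By Remark~\ref{rem:series} and bounded convergence,
$$
d^2\sum_{s\geq0}E\|\pi_s\|_2^2=E\bigg[\Big(\frac1n\sum_{i=1}^nR_i\Big)^2\bigg]\longrightarrow0.
$$
Fix $\delta\in(0,1)$. If $G_{I_n}^{(k)}$ and $G_{J_n}^{(k)}$ share a vertex $j$ and all their weights exceed $\delta$, then $\Delta^s(I_n,j)\Delta^t(J_n,j)\geq\delta^{2k}$ for some $s,t\leq k$. Summing over $j,s,t$ and using Markov's inequality gives
$$
\gamma_n^{(k)}\leq 2P\big(G_{I_n}^{(k)}\text{ has a weight}\leq\delta\big)+\delta^{-2k}\sum_{s,t=0}^kE\langle\pi_s,\pi_t\rangle.
$$
The sum tends to zero by the Cauchy--Schwarz inequality. Having a weight at most $\delta$ is a closed condition, so \eqref{eq:pair} yields
$$
\limsup_{n\to\infty}\gamma_n^{(k)}\leq 2P\big(\mathcal{G}^{(k)}\text{ has a weight}\leq\delta\big).
$$
Since $\mathcal{G}^{(k)}$ has finitely many weights, all positive, the right-hand side vanishes as $\delta\downarrow0$.
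\end{proof}

\end{document}
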